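\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical points of magnetic eigenvalues]{A short proof of the
classification of smooth critical points of magnetic eigenvalues on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

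\begin{abstract}
Alon, Berkolaiko and Goresky classified the critical points of a simple
eigenvalue on the torus of magnetic perturbations of a generic matrix on a
graph, and computed their Morse indices. We give a short, self-contained proof
of their theorem. The index is found by writing the energy, as a function of
both the magnetic potential and the vector, in two systems of coordinates. One
system displays the Hessian of the eigenvalue, and the other displays four
uncoupled quadratic forms whose indices can be read off. The argument does not
assume the nodal magnetic theorem. It also removes a spectral hypothesis from
the index formula and gives the exact nullity of the Hessian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The magnetic torus of a graph}\label{sec:setting}
Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, and put
$\beta=\beta(G)=|E|-n+1$. Fix a real symmetric $n\times n$ matrix $h$ whose
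off-diagonal entry $h_{rs}$ is nonzero exactly when $(rs)\in E$. Write $\cA(G)$
for the space of real antisymmetric matrices that vanish off the edges of $G$.
Each $\alpha\in\cA(G)$ defines a Hermitian matrix $h_\alpha$ by
\[
  (h_\alpha)_{rs}=e^{i\alpha_{rs}}h_{rs}.
\]
Those $h_\alpha$ that are real are the \emph{signings} of $h$. A \emph{gauge
transformation} is conjugation by $e^{i\theta}=\diag(e^{i\theta_r})$, where
$\theta\in\RR^V$. The gauge classes $[h_\alpha]$ form a $\beta$-dimensional
torus $\cM_h$, and the eigenvalues $\lambda_1\le\dots\le\lambda_n$ are functions
on it.

The critical points of these functions matter for two reasons. First, the
$\lambda_k$ are the band functions of the maximal abelian cover of $G$. Second,
the Morse indices count sign changes. If $\lambda_k(h)$ is simple with real
eigenvector $\psi$, its \emph{nodal count} and \emph{nodal surplus} are
\[
  \phi(h,k)=\big|\{(rs)\in E:\ \psi_rh_{rs}\psi_s>0\}\big|,
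  \qquad \sigma(h,k)=\phi(h,k)-(k-1).
\]
When $\psi$ has no zeros, the nodal magnetic theorem of Berkolaiko \cite{Ber} and
Colin de Verdi\`ere \cite{CdV} says that $[h]$ is a non-degenerate critical point
of $\lambda_k$ of index $\sigma(h,k)$. Alon and Goresky \cite{AG} treated
critical points whose eigenvector has a single zero. The main theorem of Alon,
Berkolaiko and Goresky \cite[Thm.~3.2]{ABG} allows any set of zeros. It is
restated below as Theorem~\ref{thm:main}.

\subsection{Overview of the proof}
The substantial part of the theorem is the index formula. Let $[h_\alpha]$ be a
critical point with simple eigenvalue $\lambda=\lambda_k(h_\alpha)$ and
eigenvector $\psi$. We compute the index of
\[
  L(\gamma,f)=\langle f,(h_{\alpha+\gamma}-\lambda)f\rangle,
  \qquad \gamma\in\cA(G),\quad f\in\CC^V,
\]
at the point $(0,\psi)$ in two ways.
\begin{enumerate}
\item[(i)] Measuring $f$ from the perturbed eigenvector shows that the index of
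$L$ exceeds that of $\lambda_k$ by $2(k-1)$.
\item[(ii)] On the support of $\psi$, write $f$ in polar form and absorb its
phases into $\gamma$. Let $z$ be the restriction of $f$ to the vertices just
outside the support. The terms of $L$ that contain $z$ add up to
$\Re\langle z,w\rangle$ for a certain vector $w$, and $w$ can be taken as a new
variable. The Hessian of $L$ then splits into four explicit forms.
\end{enumerate}
Equating the two answers gives the formula.

\subsection{Relation to earlier work}
The index computation in \cite[\S\S7--8, App.~B--C]{ABG} starts from the
second-order perturbation formula, which involves the pseudoinverse of
$h_\alpha-\lambda$. It block-diagonalizes the result using the Hodge-type
splitting of \cite{CdV}, and finds the inertia of the block containing the
pseudoinverse from a spectral shift identity, based on a generalized Haynsworth
formula. None of these tools is needed here. A later treatment of the magnetic
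Hessian by Berkolaiko, Bronski and Goresky \cite{BBG} works with a form on the
cycle space, and assumes that the eigenvector has no zeros.

Several of our ingredients are known. Step (i) is an instance of the Reduction
Theorem of \cite{Ber}, where it serves to compare the graph with a tree obtained
by cutting edges. The function $L$, restricted to a special gauge, appears in
\cite{CdV}, as does the diagonal form on edges that produces the nodal count. A
related double count, by two Schur complements of one matrix, is used in
\cite{BCCM}. Absorbing the phase of a field into the potential is the unitary
gauge of physics. The contribution of this note is step (ii), in particular the
variable $w$. Our proofs of parts (1) and (2) of the theorem, including
Lemmas~\ref{lem:generic} and~\ref{lem:linkage}(a), are condensed versions of
those in \cite{ABG}.

\section{Notation and definitions}

We keep the notation of \cite{ABG}.

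\subsection{Supports}
Given a nonempty $V_N\subset V$, let $V_{ZN}$ be the set of vertices outside
$V_N$ that have a neighbor in $V_N$, and let $V_{ZZ}$ be the set of all remaining
vertices. The subgraphs induced by $V_N$ and $V_{ZZ}$ are $G_N$ and $G_{ZZ}$, and
the corresponding principal submatrices of $h$ are $h|G_N$ and $h|G_{ZZ}$. The
edges with two, one and no endpoints in $V_N$ form the sets $E_{NN}$, $E_{ZN}$
and $E_{ZZ}$. We call $V_N$ \emph{admissible} if $G_N$ is connected and every
vertex of $V_{ZN}$ has at least three neighbors in $V_N$.

\subsection{Generic matrices}\label{sec:generic}
We call $h$ \emph{generic} if, for every induced subgraph $G'$ of $G$ and every
signing of $h|G'$, the spectrum is simple and each eigenvector is free of zeros
on exactly one component of $G'$. In particular, such an eigenvector has no zeros
if and only if $G'$ is connected.

\subsection{Linkage spaces}
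Put $\TT=\RR/2\pi\mathbb Z$. For a vector $b=(b_1,\dots,b_d)$ of positive
lengths, the \emph{linkage space} $M(b)$ is the set of $t\in\TT^d$ with
$\sum_jb_je^{it_j}=0$, modulo simultaneous rotation of all the angles.
Equivalently, one angle is held fixed. Its number of components is $\beta_0(b)$.
We call $b$ \emph{generic} if no sum $\sum_j\pm b_j$ vanishes. The two elementary
facts we need about $M(b)$ are proved in Appendix~\ref{app}.

\section{Statement of results}

\subsection{Critical data}
\emph{Critical data} $(V_N,h_N,\psi_N,\lambda)$ consist of an admissible set
$V_N$, a signing $h_N$ of $h|G_N$, and an eigenvector $\psi_N$ of $h_N$ with
eigenvalue $\lambda=\lambda_{k_N}(h_N)$. Let $\psi$ be $\psi_N$ extended by zero,
and define
\begin{gather}
  F=\{[h_\alpha]\in\cM_h:\ h_\alpha|G_N=h_N,\ \ h_\alpha\psi=\lambda\psi\},
  \label{eq:F}\\
  b_r=\big(|h_{rs}\psi_s|\big)_{s\in V_N,\ (rs)\in E}\qquad(r\in V_{ZN}).
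  \label{eq:br}
\end{gather}
For generic $h$, the eigenvalue $\lambda$ of $h_N$ is simple and $\psi_N$ has no
zeros. Rescaling $\psi$ changes neither $F$ nor $M(b_r)$, so we take $\psi$ to be
a real unit vector.

\begin{thm}\label{thm:main}
Let $h$ be generic, and let $F$ be the set defined by critical data
$(V_N,h_N,\psi_N,\lambda)$.
\begin{enumerate}
\item $F$ is a smooth submanifold of $\cM_h$, and there is a diffeomorphism
\[
  F\cong\TT^{|E_{ZZ}|-|V_{ZZ}|}\times\prod_{r\in V_{ZN}}M(b_r).
\]
It is nonempty exactly when
$2\max_{s\in V_N}|h_{rs}\psi_s|\le\sum_{s\in V_N}|h_{rs}\psi_s|$ for all
$r\in V_{ZN}$. It then has $\prod_r\beta_0(b_r)$ components, and
\[
  \dim F=|E_{ZN}|-3|V_{ZN}|+|E_{ZZ}|-|V_{ZZ}|,\qquad
  \codim F=\beta(G_N)+2|V_{ZN}|.
\]
\item If $[h_\alpha]\in F$ and $\lambda=\lambda_k(h_\alpha)$ is simple, then
$[h_\alpha]$ is a critical point of $\lambda_k$. Every critical point at which
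$\lambda_k$ is simple arises in this way from some critical data.
\item At such a point, let $k_{ZZ}$ be the number of eigenvalues of
$h_\alpha|G_{ZZ}$ below $\lambda$, and let $m\ge0$ be the number equal to
$\lambda$. The Hessian of $\lambda_k$ has index
\begin{equation}\label{eq:index}
  \ind\lambda_k=\sigma(h_N,k_N)+2|V_{ZN}|-2(k-k_{ZZ}-k_N)
\end{equation}
and nullity $\dim F+2m$. It is non-degenerate in the directions normal to $F$ if
and only if $\lambda\notin\spec(h_\alpha|G_{ZZ})$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Thm.~3.2]{ABG}, except that part (3) is stated there only for
$m=0$. The case $V_N=V$ is the nodal magnetic theorem for the signings of $h$.
\end{rem}

\section{A consequence of genericity}

\begin{lem}\label{lem:generic}
Let $h$ be generic, let $G_N$ be connected, and let $\psi_N$ be a real
eigenvector of a signing $h_N$ of $h|G_N$. Then $b_r$ is generic for every
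$r\in V_{ZN}$.
\end{lem}

\begin{proof}
Suppose $\sum_{s\in V_N}\epsilon_sh_{rs}\psi_s=0$ with $\epsilon_s=\pm1$. Extend
$h_N$ to a signing on the connected subgraph induced by $V_N\cup\{r\}$, giving
the edge $(rs)$ the entry $\epsilon_sh_{rs}$. This signing has the eigenvector
$(\psi_N,0)$, which contradicts \S\ref{sec:generic}.
\end{proof}

For $r\in V_{ZN}$, put
\[
  \ell_r(\alpha)=(h_\alpha\psi)_r=\sum_{s\in V_N}e^{i\alpha_{rs}}h_{rs}\psi_s .
\]
After shifting some angles by $\pi$, the equation $\ell_r=0$ is the one that
defines $M(b_r)$. Different $\ell_r$ involve disjoint sets of phases, all on
$E_{ZN}$. So Lemmas~\ref{lem:generic} and~\ref{lem:linkage}(a) give:
\begin{equation}\label{eq:onto}
\parbox{0.84\textwidth}{\itshape At each of its zeros, the map
$(\ell_r)_{r\in V_{ZN}}$ is a submersion to $\CC^{V_{ZN}}$. This remains true if
one phase in each $\ell_r$ is held fixed.}
\end{equation}

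\section{Proof of Theorem \ref{thm:main}, parts (1)--(2)}

\subsection{The manifold \texorpdfstring{$F$}{F}}
Replacing $h$ by a signing, we may assume $h|G_N=h_N$. Build a spanning tree $T$
of $G$ as follows: take a spanning tree $T_N$ of $G_N$, and join each
$r\notin V_N$ to one neighbor that is nearer to $V_N$. The edge chosen for $r$
lies in $E_{ZN}$ if $r\in V_{ZN}$, and in $E_{ZZ}$ if $r\in V_{ZZ}$. Choosing
$\theta$ successively along $T$ shows that each gauge class has exactly one
representative that agrees with $h$ on $T$. The phases on the other edges
identify $\cM_h$ with $\TT^{E\setminus T}$.

Membership in $F$ can be tested on this representative. Indeed, suppose
$h_\alpha$ satisfies the two conditions in \eqref{eq:F} and
$e^{i\theta}h_\alpha e^{-i\theta}$ agrees with $h$ on $T$. Both matrices agree
with $h$ on $T_N$, so $e^{i\theta}$ is constant on $V_N$, and conjugation by it
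preserves both conditions.

Once $h_\alpha|G_N=h_N$, the equation $h_\alpha\psi=\lambda\psi$ holds
automatically on $V_N$ and on $V_{ZZ}$. Hence $F\subset\TT^{E\setminus T}$ is
defined by
\[
  \alpha_{rs}=0\quad\big((rs)\in E_{NN}\setminus T\big),\qquad\qquad
  \ell_r(\alpha)=0\quad(r\in V_{ZN}).
\]
By \eqref{eq:onto}, it is a submanifold of codimension $\beta(G_N)+2|V_{ZN}|$.
The equations involve disjoint sets of coordinates. Each $\ell_r$ has one phase
fixed by $T$, so it cuts out $M(b_r)$, and the $|E_{ZZ}|-|V_{ZZ}|$ phases on
$E_{ZZ}\setminus T$ are free. This gives the product decomposition and the number
of components. The dimension and the criterion for $F\ne\emptyset$ follow from
Lemma~\ref{lem:linkage}.\qed

\subsection{The critical points}
A simple eigenvalue is locally a smooth function of the matrix and has a smooth
unit eigenvector $\psi$ \cite[Ch.~II]{Kato}. Differentiating
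$\lambda_k=\langle\psi,h_\alpha\psi\rangle$ gives
$\partial\lambda_k/\partial\alpha_{rs}
=-2\Im\big(\bar\psi_r(h_\alpha)_{rs}\psi_s\big)$.
Thus, as observed in \cite{BBW}, the point $[h_\alpha]$ is critical if and only if
\begin{equation}\label{eq:crit}
  \bar\psi_r(h_\alpha)_{rs}\psi_s\in\RR\qquad\text{for all }(rs)\in E.
\end{equation}
On $F$ these numbers are real for edges in $E_{NN}$ and zero for all other edges,
so \eqref{eq:crit} holds.

Conversely, given a simple critical point, choose the gauge so that its
eigenvector $\psi$ is real, and let $V_N$ be the support of $\psi$. By
\eqref{eq:crit}, the matrix $h_N=h_\alpha|G_N$ is real, so it is a signing. Its
eigenvector $\psi_N=\psi|V_N$ has no zeros, so $G_N$ is connected by
\S\ref{sec:generic}. For $r\in V_{ZN}$ we have $\ell_r(\alpha)=\lambda\psi_r=0$,
so $r$ has at least three neighbors in $V_N$ by Lemmas~\ref{lem:generic}
and~\ref{lem:linkage}(a). Therefore $(V_N,h_N,\psi_N,\lambda)$ are critical data,
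and $[h_\alpha]$ lies in the associated $F$.\qed

\section{The Hessian at a point of \texorpdfstring{$F$}{F}}

The index and rank of a function at a critical point mean those of its Hessian.
They are unchanged by adding a term $O(3)$, that is, one vanishing to third
order. They are also unchanged by composing with a submersion, which pulls the
Hessian back by a surjective linear map. Finally, a Hermitian form
$\sum_j\mu_j|u_j|^2$, regarded as a real quadratic form, has twice its complex
index and rank.

Let $h_\alpha$ satisfy the conditions in \eqref{eq:F}, with
$\lambda=\lambda_k(h_\alpha)$ simple. Put
\[
  a_\gamma=h_{\alpha+\gamma}-\lambda,\qquad a=a_0,\qquad
  L(\gamma,f)=\langle f,a_\gamma f\rangle .
\]
We study $L$ on $\cA(G)\times\CC^V$ near the point $(0,\psi)$.

\begin{lem}\label{lem:first}
The point $(0,\psi)$ is critical for $L$, and
\[
  \ind L=\ind\lambda_k+2(k-1),\qquad \rank L=\rank\lambda_k+2(n-1).
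\]
\end{lem}

\begin{proof}
Let $\Lambda(\gamma)=\lambda_k(h_{\alpha+\gamma})-\lambda$. By part (2) it
vanishes to second order at $0$. It has the same index and rank as $\lambda_k$ on
$\cM_h$, because $\gamma\mapsto[h_{\alpha+\gamma}]$ is a submersion. Choose a
smooth unit vector $\psi_\gamma$ with
$a_\gamma\psi_\gamma=\Lambda(\gamma)\psi_\gamma$ and $\psi_0=\psi$, and write
$f=\psi_\gamma+u$. In the coordinates $(\gamma,u)$,
\[
  L=\Lambda(\gamma)\big(1+2\Re\langle u,\psi_\gamma\rangle\big)
    +\langle u,a_\gamma u\rangle
   =\Lambda(\gamma)+\langle u,au\rangle+O(3).
\]
The Hermitian matrix $a$ has rank $n-1$ and has $k-1$ negative eigenvalues.
\end{proof}

\begin{lem}\label{lem:second}
At the same point,
\begin{align*}
  \ind L&=(k_N-1)+\phi(h_N,k_N)+2k_{ZZ}+2|V_{ZN}|,\\
  \rank L&=(|V_N|-1)+|E_{NN}|+2(|V_{ZZ}|-m)+4|V_{ZN}|.
\end{align*}
\end{lem}

\begin{proof}
Since $\psi$ is real and nonzero on $V_N$, we can use polar coordinates at those
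vertices and write $f$ near $\psi$ as
\[
  f=e^{i\theta}(\psi+x+y+z),\qquad
  \theta,x\in\RR^{V_N},\quad y\in\CC^{V_{ZZ}},\quad z\in\CC^{V_{ZN}},
\]
with all vectors extended by zero. Define $\eta\in\cA(G)$ by
$\eta_{rs}=\gamma_{rs}-\theta_r+\theta_s$ on each edge, so that
$e^{-i\theta}a_\gamma e^{i\theta}=a_\eta$. Then $(\theta,\eta,x,y,z)$ are local
coordinates centered at $(0,\psi)$. No edge joins $V_N$ to $V_{ZZ}$, so
\begin{equation}\label{eq:exact}
  L=\langle\psi+x,a_\eta(\psi+x)\rangle+\langle y,a_\eta y\rangle
    +\Re\langle z,w\rangle,
\end{equation}
where $w\in\CC^{V_{ZN}}$ is the restriction of $a_\eta(2\psi+2x+2y+z)$ to
$V_{ZN}$. Note that $w=0$ at the origin, since $a\psi=0$.

Because $\psi+x$ and $a|G_N=h_N-\lambda$ are real and $a\psi=0$, the first term
of \eqref{eq:exact} equals
\[
  \langle x,ax\rangle-2\sum_{(rs)\in E_{NN}}
  (1-\cos\eta_{rs})\,(\psi_r+x_r)\,a_{rs}\,(\psi_s+x_s),
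\]
each edge being counted once. Hence
\begin{equation}\label{eq:split}
  L=\langle x,ax\rangle-\sum_{(rs)\in E_{NN}}\psi_ra_{rs}\psi_s\,\eta_{rs}^2
    +\langle y,ay\rangle+\Re\langle z,w\rangle+O(3).
\end{equation}

The map to $(x,\,\eta|E_{NN},\,y,\,z,\,w)$ is a submersion at the origin. Indeed,
its first four components are among the coordinates. When they are held at zero
we have $w_r=2\ell_r(\alpha+\eta)$, which is a submersion in the variables
$\eta|E_{ZN}$ by \eqref{eq:onto}. So we may treat the four forms in
\eqref{eq:split} as forms in independent variables, and add their indices and
ranks:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
  \text{form}&\text{index}&\text{rank}\\ \hline
  \langle x,ax\rangle\ \text{ on }\RR^{V_N}&k_N-1&|V_N|-1\\
  -\sum\psi_ra_{rs}\psi_s\,\eta_{rs}^2\ \text{ on }\RR^{E_{NN}}
    &\phi(h_N,k_N)&|E_{NN}|\\
  \langle y,ay\rangle\ \text{ on }\CC^{V_{ZZ}}&2k_{ZZ}&2(|V_{ZZ}|-m)\\
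  \Re\langle z,w\rangle=\tfrac14\|z+w\|^2-\tfrac14\|z-w\|^2
    &2|V_{ZN}|&4|V_{ZN}|
\end{array}
\]
The first row uses the simplicity of $\lambda=\lambda_{k_N}(h_N)$, and the second
uses that $\psi_N$ has no zeros.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part (3)}
Equate the two values of $\ind L$ and substitute
$\phi(h_N,k_N)=\sigma(h_N,k_N)+k_N-1$. The result is \eqref{eq:index}. Equating
the two values of $\rank L$, with $n=|V_N|+|V_{ZN}|+|V_{ZZ}|$, gives
\begin{equation}\label{eq:rank}
  \rank\lambda_k=|E_{NN}|-|V_N|+1+2|V_{ZN}|-2m=\codim F-2m.
\end{equation}
So the nullity is $\dim F+2m$. At nearby points of $F$, the number $\lambda$ is
still the $k$-th eigenvalue and is still simple, so these points are critical by
part (2). The kernel of the Hessian therefore contains the tangent space of $F$,
and equals it exactly when $m=0$.\qed

\section{An example}

The proof of part (3) used genericity only through three facts: $\lambda$ is
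simple for $h_N$, the vector $\psi_N$ has no zeros, and each $b_r$ is generic.
All three hold in the example of \cite[\S10.1]{ABG}. There $G_N$ is a path,
$|V_{ZN}|=1$, and $F$ consists of two circles of codimension $2$, parametrized by
a phase $\alpha_3$. The critical value $\lambda=0$ is simple along $F$, and
\[
  \det(h_\alpha|G_{ZZ})=
  \det\begin{pmatrix}1&-1&-1\\-1&2&-e^{i\alpha_3}\\-1&-e^{-i\alpha_3}&2
  \end{pmatrix}=-1-2\cos\alpha_3 .
\]
At $\alpha_3=\pm2\pi/3$ we have $m=1$, and \eqref{eq:rank} shows that the Hessian
vanishes. This agrees with the observation in \cite{ABG} that the eigenvalue is
constant on the normal slices through these points.

\appendix

\section{Planar linkages}\label{app}

\begin{lem}\label{lem:linkage}
Let $b_1\ge\dots\ge b_d>0$ and $\ell(t)=\sum_jb_je^{it_j}$.
\begin{enumerate}
\item[(a)] If $b$ is generic, the differential of $\ell$ at any zero is onto
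$\CC$, even with one angle held fixed. Consequently, if $M(b)\ne\emptyset$, then
$d\ge3$ and $M(b)$ is a smooth manifold of dimension $d-3$.
\item[(b)] $M(b)\neq\emptyset$ if and only if $b_1\le b_2+\dots+b_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At a zero, the partial derivatives $ib_je^{it_j}$ add up to $0$, so omitting
one of them does not change their real span. If this span were not $\CC$, the
numbers $e^{it_j}$ would agree up to sign, and $\ell(t)=0$ would contradict
genericity.

(b) Necessity is the triangle inequality. Conversely, the continuous function
$|\sum_{j\ge2}b_je^{it_j}|$ on the connected torus $\TT^{d-1}$ takes the values
$b_2+b_3+\dots+b_d\ge b_1$ and $b_2-b_3+b_4-\cdots\le b_1$. It therefore takes
the value $b_1$, and a suitable $t_1$ then gives $\ell(t)=0$.
\end{proof}

The numbers $\beta_0(b_r)$ in Theorem~\ref{thm:main} are evaluated, as in
\cite{ABG}, by a theorem of Kapovich and Millson \cite{KM}, which is not used in
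the proofs above. For generic $b$, ordered as in the lemma, a nonempty $M(b)$ has
two components if $b_2+b_3>\frac12\sum_jb_j$, and is connected otherwise.

\begin{thebibliography}{9}

\bibitem{ABG} L.~Alon, G.~Berkolaiko and M.~Goresky,
\emph{Smooth critical points of eigenvalues on the torus of magnetic
perturbations of graphs}, arXiv:2505.17215 (2025).

\bibitem{AG} L.~Alon and M.~Goresky,
\emph{Morse theory for discrete magnetic operators and nodal count distribution
for graphs}, J. Spectr. Theory 13 (2023), 1225--1260.

\bibitem{BBW} R.~Band, G.~Berkolaiko and T.~Weyand,
\emph{Anomalous nodal count and singularities in the dispersion relation of
honeycomb graphs}, J. Math. Phys. 56 (2015), 122111.

\bibitem{Ber} G.~Berkolaiko,
\emph{Nodal count of graph eigenfunctions via magnetic perturbation},
Anal. PDE 6 (2013), 1213--1233; arXiv:1110.5373.

\bibitem{BBG} G.~Berkolaiko, J.~C.~Bronski and M.~Goresky,
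\emph{Cycle intersection form and oscillation of graph eigenfunctions},
arXiv:2507.22200 (2025).

\bibitem{BCCM} G.~Berkolaiko, Y.~Canzani, G.~Cox and J.~L.~Marzuola,
\emph{A local test for global extrema in the dispersion relation of a periodic
graph}, Pure Appl. Anal. 4 (2022), 257--286.

\bibitem{CdV} Y.~Colin de Verdi\`ere,
\emph{Magnetic interpretation of the nodal defect on graphs},
Anal. PDE 6 (2013), 1235--1242.

\bibitem{KM} M.~Kapovich and J.~Millson,
\emph{On the moduli space of polygons in the Euclidean plane},
J. Differential Geom. 42 (1995), 133--164.

\bibitem{Kato} T.~Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\end{thebibliography}

\end{document}
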